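\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Hamilton cycles in graphs with non-negative Bakry--\'Emery curvature and in amply regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a criterion for Hamiltonicity of regular graphs of large degree in which the number of vertices plays no role. It shows that a finite connected $d$-regular graph with non-negative Bakry--\'Emery curvature is Hamiltonian, provided that $d$ is large and the codegrees are at most a small power of $d$. We also prove that every finite connected amply regular graph with $\beta>1$ and sufficiently large degree is Hamiltonian. Consequently, all but finitely many distance-regular graphs with $c_2>1$ are Hamiltonian.
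\end{abstract}

\section{Introduction}

The Bakry--\'Emery curvature \cite{BE,LY} of a graph is computed from its balls of radius two, yet a lower bound on it has global consequences. Chen, Koolen, and Liu \cite{CKL} found that it can force a spanning subgraph: connected regular graphs of even order and non-negative curvature have perfect matchings.

A \emph{Hamilton cycle} is a cycle through all the vertices, and a graph with such a cycle is \emph{Hamiltonian}. For sparse regular graphs, the main sufficient conditions involve global expansion. Krivelevich and Sudakov \cite{KS} gave a spectral condition. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov \cite{DMMPS} showed that it suffices for all non-trivial eigenvalues to be at most a small constant times the degree in absolute value. Our first result replaces expansion by curvature. The \emph{codegree} of two distinct vertices is their number of common neighbors.

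\begin{theorem}\label{BE}
There is an absolute constant $\eta_0>0$ such that the following holds for every $\varepsilon\in(0,1]$ and all $d\ge d_0(\varepsilon)$. Let $G$ be a finite connected $d$-regular graph with all codegrees at most $d^{\eta_0}$. If $G$ has Bakry--\'Emery curvature at least $-(1-\varepsilon)d$, then $G$ is Hamiltonian.
\end{theorem}

These graphs can be arbitrarily poor expanders: the Cartesian product of a $(d-2)$-cube and a long cycle is an example. The curvature bound is asymptotically sharp. Indeed, $d$-regular graphs of girth at least five have curvature $2-d$, and for every even $d\ge4$ some of them have a cut vertex.

Theorem \ref{BE} follows from a combinatorial criterion. A \emph{quadrangle} is a cycle of length four, not necessarily induced. When the quadrangles carry non-negative weights, the \emph{weight} of an edge or a path is the total weight of the quadrangles containing it.

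\begin{theorem}\label{main}
There is an absolute constant $\eta>0$ such that the following holds for all sufficiently large $d$. Let $G=(V,E)$ be a finite connected $d$-regular graph with weighted quadrangles. Suppose that
\begin{enumerate}[(i)]
\item every path of length two has weight at most $1$;
\item for every $x\in V$ and $Y\subset N(x)$ with $|Y|\le d/2$, the paths $yxy'$ with $y\in Y$ and $y'\in N(x)\setminus Y$ have total weight at least $d^{1-\eta}|Y|$;
\item at least $d^{21/20}$ edges leave every set $X$ with $d/2\le |X|\le |V|-d/2$.
\end{enumerate}
Then $G$ is Hamiltonian.
\end{theorem}

In our applications, (iii) is itself a consequence of local conditions; see Lemma \ref{boundary}.

Earlier results in this direction concern connectivity and matchings. Horn, Purcilly, and Stevens \cite{HPS} bounded the vertex-connectivity in terms of the curvature. The matching theorem of \cite{CKL} comes from a bound on the edge-connectivity, which Chen, Liu, and Yang \cite{CLY} made optimal for finite graphs.

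Hamiltonicity of highly regular graphs is a classical question. Christofides, Hladk\'y, and M\'ath\'e \cite{CHM} settled it for large dense vertex-transitive graphs, and Pyber \cite{Py} for large strongly regular graphs. For connected distance-regular graphs \cite{BH} and amply regular graphs with $\beta>1$ \cite{CKL}, even order is known to guarantee a perfect matching. For large degree we obtain a Hamilton cycle, with no assumption on curvature or codegrees.

\begin{theorem}\label{ARG}
There is an absolute constant $d_0$ such that every finite connected amply regular graph with parameters $(d,\alpha,\beta)$, where $\beta>1$ and $d\ge d_0$, is Hamiltonian.
\end{theorem}

The graphs of girth at least five mentioned above show that $\beta>1$ is necessary. Terwilliger's conjecture that amply regular graphs with $\beta>1$ are finite was proved by Chen \cite{Ch} for $\beta>7$. Our argument requires no bound on the order and covers every $\beta>1$.

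There are only finitely many distance-regular graphs of each degree $d\ge3$ \cite{BDKM}, so Theorem \ref{ARG} has the following consequence.

\begin{corollary}
All but finitely many distance-regular graphs with $c_2>1$ are Hamiltonian.
\end{corollary}

We do not settle small degrees, nor whether the codegree assumption in Theorem \ref{BE} can be dropped when the curvature is non-negative.

The proofs first reserve a sparse system of paths, linked by quadrangles. A fractional matching argument extends it to a cover by disjoint cycles, each of which meets the system. The quadrangles then merge the cycles. Reserving a structure in advance is an idea from the absorbing method \cite{RRS}, and merging cycles along quadrangles is the classical patching operation \cite{Ka}. Covering by paths through random layers is also a known device, see e.g.\ \cite{Mo}. The main task is to perform these steps without global expansion and without a union bound over the vertices.

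All graphs below are finite and simple. We write $N(x)$ for the neighborhood of $x$ and $N_2(x)$ for the set of vertices at distance two from $x$. We put $N[x]=N(x)\cup\{x\}$ and $N(x,y)=N(x)\cap N(y)$. An \emph{arc} is an ordered pair of adjacent vertices. The quadrangle $xyzy'$ has its vertices in this cyclic order.

\section{Preliminaries}

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and define
\[
2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad 2\Gamma_2(f)=\Delta\Gamma(f,f)-2\Gamma(f,\Delta f).
\]

\begin{definition}[\cite{BE,LY}]
A graph has \emph{Bakry--\'Emery curvature at least $K$} if $\Gamma_2(f)\ge K\Gamma(f,f)$ at all vertices, for all functions $f$.
\end{definition}

\begin{proposition}[\cite{HPS}]\label{HPS}
Let $G$ be $d$-regular with curvature at least $K$. If $f(x)=0$ and $\Delta f(x)=0$, then
\begin{multline*}
\sum_{z\in N_2(x)}\sum_{y\in N(x,z)}\Big[\tfrac14(f(z)-f(y))^2-\tfrac12(f(z)-f(y))f(y)\Big]\\
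+\sum_{yy'\in E(G[N(x)])}(f(y)-f(y'))^2\ \ge\ \frac{2K+d-3}{4}\sum_{y\in N(x)}f(y)^2.
\end{multline*}
\end{proposition}

\begin{definition}
A $d$-regular graph, neither complete nor empty, is \emph{amply regular} with parameters $(d,\alpha,\beta)$ if adjacent vertices have codegree $\alpha$ and vertices at distance two have codegree $\beta$.
\end{definition}

\begin{theorem}[\cite{Me}]\label{Metsch}
Let $G$ be amply regular, and let $s$ be a positive integer with $\alpha+1>(2s-1)(\beta-1)$ and $d<(s+1)(\alpha+1)-\binom{s+1}{2}(\beta-1)$. Call a maximal clique a \emph{line} if it has at least $\alpha+2-(s-1)(\beta-1)$ vertices. Then each edge lies in exactly one line, and each vertex in at most $s$ lines.
\end{theorem}

\begin{theorem}[\cite{FKK,Lo}]\label{FKK}
Suppose that a hypergraph has hyperedges of size at most $s$, and that each partition of its vertices into two non-empty parts is crossed by at least $2s$ hyperedges. Then some of the hyperedges can be shrunk to pairs which form two edge-disjoint spanning trees.
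\end{theorem}

\begin{theorem}[\cite{Ha}]\label{Haxell}
If the vertices of a graph of maximum degree at most $k\ge1$ are partitioned into sets of size at least $2k$, then some independent set meets every part.
\end{theorem}

We use three concentration inequalities.
\begin{itemize}
\item (Chernoff) A sum of independent $[0,1]$-valued variables with mean $\mu$ exceeds $2\mu+t$ with probability at most $e^{-t/3}$.
\item (McDiarmid) If changing the $i$th of several independent variables changes a function by at most $c_i$, then the function deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum c_i^2)$.
\item (Matrix Bernstein \cite{Tr}) Independent centered symmetric $d\times d$ matrices with $\|X_i\|\le L$ and $\|\sum\mathbb EX_i^2\|\le\sigma^2$ satisfy $\PP(\|\sum X_i\|\ge t)\le2d\exp(-t^2/(2\sigma^2+Lt))$.
\end{itemize}

The Lov\'asz local lemma \cite{AS} is always applied as follows. Independent choices are attached to the vertices of a $d$-regular graph. Each vertex has $d^{O(1)}$ bad events, determined by the choices within a bounded distance. Each bad event is \emph{negligible}, meaning that its probability is at most $\exp(-d^c)$ for a constant $c>0$. For large $d$, all these events can be avoided simultaneously, whatever the order of the graph.

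The following lemma is a weighted form of the rounding argument of Kir\'aly, Lau, and Singh \cite{KLS}. For standard facts on trees, flows, and matchings we refer to \cite{Sc}.

\begin{lemma}\label{round}
Let $\tau$ lie in the spanning tree polytope of a graph $H$. Let $a_1,\dots,a_k$ be non-negative functions on $E(H)$ with $\sum_ja_j(e)\le c$ for every edge $e$. Then some spanning tree $T$ satisfies $a_j(T)\le\sum_ea_j(e)\tau_e+2c$ for all $j$.
\end{lemma}

\begin{proof}
Initially all indices $j$ are active. Intersect the polytope with the equations fixing the integral coordinates of $\tau$ and the values $\sum_ea_j(e)\tau_e$ for active $j$. Move $\tau$ to a vertex of this intersection, and suppose that its set $E'$ of fractional coordinates is non-empty. The tight rank constraints are spanned by those of a chain of sets. The difference of two consecutive sets has integral sum, so it cannot contain exactly one element of $E'$. Hence these constraints give at most $|E'|/2$ independent equations on $E'$, and at least $|E'|/2$ indices are active. One of them has $a_j(E')\le2c$. Deactivate it and repeat. Its value subsequently increases by at most $2c$, and the process ends at a spanning tree.
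\end{proof}

\section{Propositions on weighted quadrangles}\label{S3}

We fix absolute constants in the following order: $a$ is large, $b$ is large in terms of $a$, and $\eta$ is small in terms of $b$. The degree $d$ is then sufficiently large. Put
\[
D=d^\eta,\qquad r=D^{-a},\qquad \rho=\sqrt r,\qquad m=\lceil D^b\rceil .
\]
We write $u\lesssim v$ if $u\le D^Cv$ for an absolute constant $C$ \emph{that does not depend on $a$, $b$, or $\eta$}. Only finitely many such constants occur. Thus every quantity which is $\lesssim\rho$ may be assumed to be at most $1/D$.

In this section $G=(V,E)$ is connected and $d$-regular, with weighted quadrangles. We consider four conditions.
\begin{itemize}
\item[(A1)] Paths of length two have weight at most $d^{2/3}$, and edges have weight at most $d$.
\item[(A2)] Condition (ii) of Theorem \ref{main} holds. In particular, edges have weight at least $d/D$.
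\item[(A3)] For all $x\in V$ and $f,f':V\to\{0,1\}$, the number of times that $f$ takes its rarer value on $N(x)$ is at most
\[
\frac Dd\sum_{y\in N(x)}|\{z\in N(y):f'(z)\ne f(y)\}|.
\]
\item[(A4)] Condition (iii) of Theorem \ref{main} holds.
\end{itemize}
Given a $\{0,1\}$-labeling, an edge is \emph{cut} if its ends have different labels.

\begin{lemma}\label{boundary}
Assume \textup{(A1)--(A3)}. If all codegrees are at most $d^{3/4}$, or if all quadrangles have weight at most $d^{-1/4}$, then \textup{(A4)} holds.
\end{lemma}

\begin{proof}
Suppose that a labeling has both classes of size at least $d/2$ and fewer than $d^{1.05}$ cut edges. Let $\varphi(x)$ count the cut edges at $x$. As long as some $\varphi(x)$ exceeds $2d/3$, change the label of $x$. There are at most $3d^{0.05}$ changes, so both classes remain non-empty and some edge $xy$ is cut. By (A3), all values of $\varphi$ are now at most $4Dd^{0.05}$.

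In the first case, let $U=\{v:\varphi(v)>0\}$. By (A3), each vertex of $U$ has at least $\delta=d^{0.95}/(4D^2)$ neighbors in $U$. Any $j=\lfloor\delta d^{-3/4}\rfloor$ vertices of $U$ together have at least $j\delta-\binom j2d^{3/4}\gtrsim d^{1.15}$ neighbors in $U$. This contradicts $|U|<2d^{1.05}$.

In the second case, the quadrangles through $xy$ with another cut edge at $x$ or $y$ have weight at most $8Dd^{0.05}d^{2/3}\le d/(2D)$. In all the others, the edge opposite $xy$ is cut. Two edges are opposite in at most two quadrangles. So there are at least $d^{5/4}/(4D)$ cut edges, again a contradiction.
\end{proof}

For the rest of the section we assume (A1)--(A4). A vertex set $U$ is \emph{sparse} if
\[
|U\cap N(x,x')|\lesssim1+\rho|N(x,x')|\qquad\text{for all }x,x'\in V.
\]
The case $x=x'$ gives $|U\cap N(x)|\lesssim\rho d$.

\begin{lemma}\label{sample}
There are disjoint sets $R^+,R^-\subset V$ whose union $R$ has the following properties.
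\begin{itemize}
\item[\textup{(R1)}] For all $x,x'$, we have $rd/2\le|R\cap N(x)|\le2rd$ and $|R\cap N(x,x')|\le2r|N(x,x')|+D$.
\item[\textup{(R2)}] For each arc $(x,y)$, the quadrangles $xyzy'$ with $z\in R^+$ and $y'\in R^-$ have total weight at least $r^2d/(8D)$.
\item[\textup{(R3)}] If $Y$ consists of at most half of $R\cap N(x)$, then the quadrangles $xyzy'$ with $y\in Y$, $z\in R$, and $y'\in R\setminus Y$ have total weight $\gtrsim r^2d|Y|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put each vertex independently into $R^+$ or $R^-$, each with probability $r/2$. By the local lemma, it suffices to show that each failure is negligible. For (R1) this follows from the inequalities of Chernoff and McDiarmid. In (R2), the mean is at least $r^2d/(4D)$. By (A1), the effects $c_i$ of single vertices are at most $2d^{2/3}$ and sum to at most $2d$. So a deviation of $d^{0.9}$ is negligible.

For (R3), fix $x$. Let $M$ be the matrix indexed by $N(x)$ whose $(y,y')$-entry is the weight of $yxy'$, with zero diagonal. Let $Q$ be the diagonal matrix of its row sums, let $J$ be the all-one matrix, and put $\kappa=d/(2D^2)$. By (A1), (A2), and Cheeger's inequality, $Q-M\succeq\kappa(I-J/d)$. The matrix $S=Q-\kappa I$ satisfies $\kappa I\preceq S\preceq dI$, and
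\[
A:=S^{-1/2}(M-\kappa J/d)S^{-1/2}\preceq I.
\]
By (A1), the diagonal entries of $A^2$ are at most $4d^{5/3}/\kappa^2$. Hence the positive part of $A$ is the Gram matrix of vectors $v_y$ with $|v_y|^2\le4D^2d^{-1/6}$ and $\sum v_yv_y^{\top}\preceq I$. By the matrix Bernstein inequality, $\|\sum_{y\in R}v_yv_y^\top\|\le r+d^{-0.05}$ outside a negligible event. Writing $[R]$ for the principal submatrix on $R\cap N(x)$, we obtain
\begin{equation}\label{submatrix}
M[R]\preceq rS[R]+\kappa J/d+d^{0.95}I.
\end{equation}

Next write $M=\sum_zM^z$, where $M^z(y,y')$ is the weight of the quadrangle $xyzy'$, and put $M'=\sum_{z\in R}M^z$. The row sums of $M^z$ are at most $d^{2/3}$, and those of $\sum_z(M^z)^2$ are at most $d^{5/3}$. Thus $\|M'-rM\|\le d^{0.9}$ outside a negligible event. As for (R2), we may also assume that the row sums of $M'[R]$ are within $d^{0.9}$ of the diagonal entries of $r^2Q[R]$. By \eqref{submatrix}, the Laplacian of $M'[R]$ is then at least
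\[
r^2Q[R]-rM[R]-2d^{0.9}I\ \succeq\ r^2\kappa I-r\kappa J/d-3d^{0.95}I.
\]
Evaluating at the projection of $\one_Y$ orthogonal to the constants shows that the weight in (R3) is at least $r^2\kappa|Y|/4$.
\end{proof}

We fix these sets from now on.

\begin{lemma}\label{tree}
The spanning tree polytope of $G[R]$ contains a point $\tau$ with all coordinates at most $10/(rd)$.
\end{lemma}

\begin{proof}
By the tree packing theorem of Nash-Williams and Tutte, it suffices to show that $G[R]$ is $(rd/4)$-edge-connected. Suppose that a non-constant labeling $f$ of $R$ cuts $k<rd/4$ edges. Give each $x\notin R$ a majority label of $R\cap N(x)$, and put
\[
\psi(x)=|\{y\in R\cap N(x):f(y)\ne f(x)\}|\qquad(x\in V).
\]
Let $x\notin R$. By (R3), the quadrangles through $x$ which have three vertices in $R$ and contain a cut edge of $G[R]$ have weight $\gtrsim r^2d\psi(x)$. Summing over $x$ and using (A1), we get $\sum_{x\in V}\psi(x)\lesssim r^{-2}k$. This sum counts every cut edge with an end in $R$.

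If $xy$ is any cut edge, each quadrangle in (R2) contains a second cut edge, and that edge has an end in $R$. By (A1) again, $G$ has $\lesssim r^{-4}k\le r^{-3}d$ cut edges. By (A4), one class has fewer than $d/2$ vertices. Each of them lies on at least $d/2$ cut edges, so the class has size $\lesssim r^{-3}$, which is less than $rd/4$. This class contains a vertex of $R$, and (R1) now gives $k\ge rd/4$, a contradiction.
\end{proof}

The next lemma selects disjoint pieces while retaining their average behavior. Consider a finite family of random \emph{objects}, each attached to a vertex. Object $i$ has a vertex set $X_i$ and a \emph{cost} $c_{ij}\in[0,1]$ for each \emph{test} $j$. There are $d^{O(1)}$ tests attached to each vertex. The set $X_i$ and the tests with $c_{ij}\ne0$ lie within a bounded distance of the vertex of $i$.

\begin{lemma}\label{select}
Suppose that $|X_i|\lesssim1$ and $\sum_i\PP(v\in X_i)\lesssim\rho$ for every $v\in V$. Then one can choose an outcome of every object so that the sets $X_i$ are disjoint, their union is sparse, and
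\[
\sum_ic_{ij}\lesssim1+\sum_i\mathbb Ec_{ij}\qquad\text{for every test }j.
\]
\end{lemma}

\begin{proof}
Let $k\lesssim1$ bound all $|X_i|$. Add tests with costs $\one_{v\in X_i}$, and tests with costs $|X_i\cap N(x,x')|/k$ for $N(x,x')\ne\emptyset$. Take $s=\lceil4Dk\rceil$ independent samples of each object. By Chernoff's inequality and the local lemma, we may assume that, for each test $j$, all the samples together cost at most $2s\sum_i\mathbb Ec_{ij}+D$. In particular, each vertex lies in at most $2D$ samples, so each sample meets at most $2Dk$ others. Theorem \ref{Haxell} selects disjoint samples, one for each object.
\end{proof}

Let $B$ be the bipartite graph with vertices $x^+,x^-$ for $x\in V$, and an edge $x^+y^-$ for each arc $(x,y)$. We identify these edges with the arcs. Given $f:V(B)\to\{0,1\}$, call $(x,y)$ \emph{forward} if $f(x^+)>f(y^-)$ and \emph{backward} if $f(x^+)<f(y^-)$. Let $n_{\rm f}$ and $n_{\rm b}$ count such arcs, and let $\varphi(v)$ count the cut edges at $v\in V(B)$.

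A \emph{switch} is a pair of arcs $(x,y),(z,y')$ such that $xyzy'$ is a quadrangle. Its \emph{sides} are the arcs $(x,y')$ and $(z,y)$.

\begin{definition}
A \emph{frame} is a set $F$ of arcs, forming vertex-disjoint directed paths and cycles, with the following properties.
\begin{itemize}
\item[(F1)] The set $V(F)$ is sparse. Each vertex of $R^+$ is the last vertex of a path of $F$, and each vertex of $R^-$ is the first vertex of a path of $F$.
\item[(F2)] Some pairwise arc-disjoint switches in $F$ connect all the components of $F$. Here a switch joins the components containing its two arcs.
\item[(F3)] For every $f:V(B)\to\{0,1\}$, with $\Phi=\sum_{(x,y)\in F}(\varphi(x^+)+\varphi(y^-))$,
\[
\sum_{(x,y)\in F}\big(f(y^-)-f(x^+)\big)\lesssim\frac{n_{\rm f}+\Phi+\rho n_{\rm b}}d .
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{frame}
If $G$ has a frame, then $G$ is Hamiltonian.
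\end{proposition}

\begin{proof}
The frame $F$ is a matching in $B$. Let $Z$ be its vertex set, and put $B'=B-Z$. The two sides of $B'$ have equal size.

\begin{claim}
The graph $B'$ has a fractional perfect matching $W$ with $1/(2d)\le W_e\lesssim1/d$ for every edge $e$.
\end{claim}

\begin{proof}
Let $X$ and $Y$ be subsets of the positive and negative sides of $B'$. Let $f$ be the indicator of $X\cup Y$, and let $n'_{\rm f},n'_{\rm b}$ count the forward and backward arcs of $B'$. By Hoffman's circulation theorem, it suffices to find $\Lambda\lesssim1$, independent of $X$ and $Y$, such that
\begin{equation}\label{Hoffman}
d(|X|-|Y|)\le\Lambda n'_{\rm f}-n'_{\rm b}/2.
\end{equation}
Extend $f$ to $Z$ so as to minimize the number of cut edges of $B$. Each $v\in Z$ then has a majority label of its neighbors. So (A3) gives $\varphi(v)\le(D/d)\sum_{u\sim v}\varphi(u)$. As $V(F)$ is sparse, summation over $Z$ yields $\Phi\lesssim\rho(n_{\rm f}+n_{\rm b})$. Since $n_{\rm f}+n_{\rm b}\le n'_{\rm f}+n'_{\rm b}+\Phi$, we deduce that
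\begin{equation}\label{Phi}
\Phi\lesssim\rho(n'_{\rm f}+n'_{\rm b}).
\end{equation}
By the regularity of $B$,
\[
d(|X|-|Y|)=n_{\rm f}-n_{\rm b}+d\sum_{(x,y)\in F}\big(f(y^-)-f(x^+)\big).
\]
Now (F3) and \eqref{Phi} imply \eqref{Hoffman}, because $n_{\rm f}\le n'_{\rm f}+\Phi$ and $n'_{\rm b}\le n_{\rm b}\le n'_{\rm b}+\Phi$.
\end{proof}

\begin{claim}
There is a permutation $\sigma$ of $V$ such that the pairs $(x,\sigma(x))$ are arcs, these arcs include $F$, and every cycle of $\sigma$ meets $V(F)$.
\end{claim}

\begin{proof}
Color the vertices outside $V(F)$ independently and uniformly with $1,\dots,m$. An arc is \emph{inner} if both ends are colored. It is \emph{rising} if the color increases by exactly one along it. For an inner arc $e=(x,y)$, put
\[
\delta_e=W_e\,(1-m\,\one_{e\text{ is rising}}).
\]
Normalize the weights of the quadrangles $xyzy'$ in (R2) to numbers $\pi$ with sum one. For each of them, subtract $\pi\delta_e$ from the values of $W$ on $(x,y)$ and $(z,y')$, and add it to the values on $(x,y')$ and $(z,y)$. By (F1), these four arcs belong to $B'$. Doing this for all inner arcs gives a function $W^*$ with the same vertex sums as $W$. On inner arcs, $W^*$ is positive on the rising ones and zero on the others.

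Let $e'$ be any other arc whose value changes. The change is $\pm\sum_e\pi_e\delta_e$, where the coefficients $\pi_e\ge0$ do not depend on the colors. By (A1) and (R2),
\[
\sum_e\pi_e\lesssim r^{-2},\qquad \sum_{e\ni u}\pi_e\lesssim r^{-2}d^{-1/3}\quad\text{for every vertex $u$ not on }e'.
\]
If both ends of $e'$ lie in $R$, the sign is negative. Since $\mathbb E\delta_e=W_e/m$, the expected loss is $\lesssim1/(r^2md)$, and hence at most $1/(8d)$ by the choice of $b$. Otherwise the sign is positive, and all the arcs $e$ involved contain the colored end of $e'$. We condition on its color; then each $\delta_e$ has non-negative expectation.

In both cases, the effects $c_i$ of the remaining colors satisfy $\sum c_i^2\lesssim m^2r^{-4}d^{-7/3}$. By McDiarmid's inequality, a deviation of $1/(4d)$ is negligible. As $W_{e'}\ge1/(2d)$, the local lemma gives a coloring with $W^*\ge0$.

Thus $W^*$ is a fractional perfect matching of a bipartite graph, and its support contains a perfect matching. Together with $F$, this defines $\sigma$. A cycle avoiding $V(F)$ would consist of rising arcs, which is impossible.
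\end{proof}

Each component of $F$ lies in one cycle of $\sigma$. While there are at least two cycles, (F2) provides a switch whose two components lie in different cycles. Replace its arcs by its sides. This merges the two cycles and leaves all other arcs unchanged. A used switch stays within one cycle, and the arcs of unused switches remain present, so the step can always be repeated. We end with a Hamilton cycle.
\end{proof}

\section{Hamilton cycles and Bakry--\'Emery curvature}

\begin{lemma}\label{strong}
Conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{main} imply \textup{(A1)--(A3)}.
\end{lemma}

\begin{proof}
Only (A3) needs an argument. In a quadrangle $xyzy'$ with $f(y)\ne f(y')$, the label $f'(z)$ differs from $f(y)$ or from $f(y')$. Each path $xyz$ has weight at most one. Comparing with (ii) gives (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{strong} and Proposition \ref{frame}, it suffices to build a frame. Put
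\[
P(g,v)=\frac{\one_{g\sim v}}d+\frac{|N(g,v)|}{d^2}.
\]
This function is symmetric, and $\sum_{g\in U}P(g,v)\lesssim\rho$ for every sparse set $U$. A random set $X$ is \emph{guided} by a walk $g_0\dots g_\ell$ with $\ell\le6$ if $|X|\lesssim1$ and $\PP(v\in X)\lesssim\sum_iP(g_i,v)$ for all $v$.

Suppose that the guides of a family of such sets lie in a sparse set $U$ and use each vertex boundedly often. Each set meets $U$ with probability $\lesssim\rho$. Conditioning it to avoid $U$ at most doubles all probabilities, and Lemma \ref{select} then applies. We refer to this as \emph{selecting outside $U$}. We use two kinds of guided objects.

\smallskip
\noindent\emph{Random quadrangles.} Given an arc $(x,y)$, choose a quadrangle $xyzy'$ with probability proportional to its weight. Each of $y'$ and $z$ takes any given value with probability at most $D/d$. So $\{y',z\}$ is guided by $xy$.

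For each edge $e$, introduce a test whose cost is one quarter of the total weight of the quadrangles in which $e$ is opposite $xy'$ or $zy$. The quadrangles containing $e$ and a given further vertex have weight at most two. Hence the expected cost is $\lesssim1/d$, and it is zero unless $x$ or $y$ has a neighbor on $e$. The expected total cost is therefore $\lesssim\rho$. After selection,
\begin{equation}\label{opposite}
\sum_{s}\big(\text{weight of the quadrangles in which $e$ is opposite $s$}\big)\lesssim1
\end{equation}
for every edge $e$, where $s$ runs over the selected sides $(x,y')$ and $(z,y)$.

\smallskip
\noindent\emph{Random connecting walks.} These are provided by the following claim.

\begin{claim}\label{link}
For any walk $g_0\dots g_\ell$ with $1\le\ell\le6$, there is a random walk from $g_0$ to $g_\ell$ whose set of interior vertices is guided by $g_0\dots g_\ell$.
\end{claim}

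\begin{proof}
For a vertex $x$, define a Markov chain on $N(x)$ as follows. From $y$, for each quadrangle $xyzy'$ of weight $\omega$, walk along $yzy'$ with probability $\omega/(2d)$. Otherwise stay at $y$. In the notation of Lemma \ref{sample}, the transition matrix is $I-(Q-M)/(2d)$. It is positive semidefinite with spectral gap at least $1/(4D^2)$. So after $L=\lceil D^3\rceil$ steps, every state has probability at least $1/(2d)$.

In one step, the probability of moving to a given new state is at most $1/(2d)$. The same bound holds for passing through a given neighbor $z$ of the current state. Consequently, an $L$-step run from $q$ enters a given vertex $v$ with probability $\lesssim\one_{q\sim v}/d+P(x,v)$.

Put $q_1=g_0$. For $1\le i<\ell$, independently choose a random quadrangle $g_ig_{i+1}q_{i+1}p_i$ on the arc $(g_i,g_{i+1})$. Join $q_i$ to $p_i$ by an $L$-step run of the chain on $N(g_i)$, conditioned to end at $p_i$. Given $q_i$, the law of this run is at most $2D$ times the unconditioned law. For $i\ge2$, the vertex $q_i$ is any given neighbor of $g_i$ with probability at most $D/d$. Hence the runs, the edges $p_iq_{i+1}$, and the edge $q_\ell g_\ell$ form the required walk.
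\end{proof}

By Lemmas \ref{tree} and \ref{round}, applied with $a_v(e)=\one_{v\in e}$, the graph $G[R]$ has a spanning tree $T$ of maximum degree at most $24$. We make four rounds of selections, each outside $R$ and all vertices selected earlier.
\begin{enumerate}[(1)]
\item For each edge $uv$ of $T$, select a quadrangle $uvv_1u_1$.
\item For each of these, select a quadrangle $u_1v_1v_2u_2$. The arcs $(u_1,v_1)$ and $(v_2,u_2)$ form a switch. Assign the first to $u$ and the second to $v$.
\item For each $u\in R$, join its assigned arcs and $u$ itself into one directed path, ending at $u$ if $u\in R^+$ and starting at $u$ if $u\in R^-$. Each required connection has a guide of length at most six within the quadrangles chosen for the edges of $T$ at $u$. Select the walks of Claim \ref{link}, and shorten them to paths.
\item For each arc $(x,y)$ added in round (3), select a quadrangle $xyzy'$. Add $(z,y')$ as a new path with one arc. It forms a switch with $(x,y)$.
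\end{enumerate}
Let $F$ consist of all the resulting paths. Then (F1) holds, and (F2) holds because $T$ is connected.

Every arc of $F$ belongs to exactly one of the switches. So their sides cover the same vertices of $B$ as $F$ does, and the left-hand side of (F3) is at most the number $k$ of backward sides. Let $(x,y)$ be a backward side. For each quadrangle $xyzy'$, either $x^+y'^-$ or $z^+y^-$ is cut, or $(z,y')$ is forward. By (i), the first two possibilities have weight at most $\varphi(x^+)+\varphi(y^-)$. Summing over the backward sides and using \eqref{opposite}, we obtain $kd/D\lesssim\Phi+n_{\rm f}$. This proves (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{BE}]
Put $\eta_0=\eta/2$ and $t=d^{\eta_0}$, and give every quadrangle weight $1/t$. Then (i) holds. For (ii), we use a test function as in \cite{HPS} and \cite[Lemma 3.1]{CKL}.

Let $Y\subset N(x)$ with $|Y|\le d/2$. Set $f(x)=0$ and $f=\one_Y-|Y|/d$ on $N(x)$. For $z\in N_2(x)$, set $f(z)=2\bar f_z$, where $\bar f_z$ is the mean of $f$ on $N(x,z)$. The inner sum in Proposition \ref{HPS} becomes
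\[
\sum_{y\in N(x,z)}\Big[(f(y)-\bar f_z)^2-\tfrac14f(y)^2\Big].
\]
Each $y\in N(x)$ has at most $t$ neighbors in $N(x)$ and at least $d-1-t$ in $N_2(x)$. Taking $K=-(1-\varepsilon)d$, we arrive at
\[
\sum_{z\in N_2(x)}\sum_{y\in N(x,z)}(f(y)-\bar f_z)^2\ge\Big(\frac{\varepsilon d}2-1-\frac{9t}4\Big)\sum_{y\in N(x)}f(y)^2\ge\frac{\varepsilon d|Y|}8.
\]
If $z$ has $i$ neighbors in $Y$ and $j$ in $N(x)\setminus Y$, it contributes $ij/(i+j)\le ij$ to the left-hand side. Hence the weight in (ii) is at least $\varepsilon d|Y|/(8t)\ge d^{1-\eta}|Y|$. Lemmas \ref{strong} and \ref{boundary} give (iii), and Theorem \ref{main} applies.
\end{proof}

\section{Hamilton cycles in amply regular graphs}

\begin{proof}[Proof of Theorem \ref{ARG}]
We distinguish three cases according to the size of $\alpha$.

\medskip
\noindent\textbf{Case 1.} $\alpha\le1600\beta$.

Give every quadrangle weight $1/(1600\beta)$, so that (i) of Theorem \ref{main} holds. A path $yxy'$ has weight at least $1/8000$ if $y\not\sim y'$, and also if $y\sim y'$ and $\alpha>d/4$. So in (ii), each $y\in Y$ lies on at least $d/4$ paths of weight at least $1/8000$, and (ii) holds. Either $\beta\ge d^{1/4}$ or all codegrees are at most $d^{3/4}$. Thus Lemmas \ref{strong} and \ref{boundary} give (iii), and $G$ is Hamiltonian.

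\medskip
\noindent\textbf{Case 2.} $\alpha>1600\beta$ and $\alpha^2\le400\beta d$.

Here nearly all quadrangles on an edge might pass through the common neighbors of its ends, so we build a frame using triangles. Put $\theta=\alpha/(\beta d)$. Then
\[
\alpha<d/4,\qquad\alpha\theta\le400,\qquad\theta\le20d^{-1/2}.
\]
Give every quadrangle weight $1/(500\beta)$.

\begin{claim}
Conditions (A1)--(A4) hold.
\end{claim}

\begin{proof}
An edge lies in at most $\beta d+\alpha^2\le401\beta d$ quadrangles. A path of length two lies in at least $\beta-1$ and at most $\alpha$ quadrangles. This gives (A1) and (A2).

For (A3), let $Y\subset N(x)$ carry the rarer value of $f$. Let $k$ count the quadrangles $xyzy'$ with $y\in Y$, $y'\in N(x)\setminus Y$, and $z\in N_2(x)$. There are at least $d|Y|/4$ non-adjacent pairs $(y,y')$, each with $\beta-1$ common neighbors other than $x$. Such a neighbor either lies in $N_2(x)$ or yields an induced path of length two in $G[N(x)]$ containing a cut edge. An edge of $G[N(x)]$ lying in $h$ triangles of $G[N(x)]$ lies in $2(\alpha-1-h)$ such induced paths, and its ends have $\alpha-1-h$ common neighbors in $N_2(x)$. Hence
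\[
2k\ge(\beta-1)d|Y|/4.
\]
In each of the $k$ quadrangles, $f'(z)$ differs from $f(y)$ or $f(y')$. An edge between $N(x)$ and $N_2(x)$ lies in at most $\beta-1$ of them. So (A3) holds, even with $8$ in place of $D$. Finally, either $\beta\ge d^{1/4}$ or $\alpha\le20d^{5/8}$, and Lemma \ref{boundary} gives (A4).
\end{proof}

\noindent\emph{Bridges.} For an edge $uv$, define a random \emph{bridge} as follows. Choose $p\in N(u)\setminus N[v]$ uniformly, and then $w\in N(p,v)\setminus\{u\}$ uniformly. If $w\not\sim u$, put $q=w$; the bridge is the edge $pq$, and is called \emph{short}. If $w\sim u$, choose $q\in N(v,w)\setminus N[u]$ uniformly; the bridge is the path $pwq$, and is called \emph{long}, with \emph{middle} $w$.

For $w\in N(u,v)$, the sets $N(u,w)\setminus N[v]$ and $N(v,w)\setminus N[u]$ have equal size. So the law of the bridge is symmetric in $u$ and $v$, and $q$ is uniform on $N(v)\setminus N[u]$. Each possible first arc, and each possible last arc, is opposite $uv$ in a quadrangle and has probability
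\begin{equation}\label{bridge}
\frac1{(\beta-1)(d-\alpha-1)}\le\frac3{\beta d}.
\end{equation}
Thus a given vertex is the middle with probability at most $3\theta$. Call $uv$ \emph{hard} if its bridge is long with probability at least $1/2$. If a hard edge exists, then $3\alpha\theta\ge1/2$, so $\alpha^2\ge d/3$.

Choose a set $R^*$ at random with density $\rho$. By concentration and the local lemma, we may assume that $|R^*\cap N(x)|\le2\rho d$ for all $x$, and that every hard edge $uv$ satisfies
\[
|R^*\cap N(u,v)|\le2\rho\alpha,\qquad\PP(\text{the bridge is long with middle in }R^*)\ge\rho/4.
\]
Apply Lemma \ref{round} to the point $\tau$ of Lemma \ref{tree}. Use the functions $\one_{v\in e}$ for $v\in R$ and, for each $w\in R^*$, the function equal to $1/(\rho\alpha)$ on the hard edges inside $N(w)$ and zero elsewhere. We can take $c=4$. By (R1), the hard edges inside $N(w)$ have total $\tau$-value at most $60r\alpha$. We obtain a spanning tree $T$ of $G[R]$ of maximum degree at most $28$ such that
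\begin{equation}\label{hard}
N(w)\text{ contains at most $9\rho\alpha$ hard edges of $T$, for every }w\in R^*.
\end{equation}

\noindent\emph{The first selection.} We take the following objects, each conditioned on its vertex set avoiding $R$.
\begin{enumerate}[(a)]
\item For each $v\in R$, take a uniformly random path $tzy$ in $G[N(v)]$, with vertex set $\{t,z,y\}$. It defines a switch: $(v,t),(z,y)$ if $v\in R^-$, and $(t,v),(y,z)$ if $v\in R^+$. We call the first arc a \emph{stub} and the second its \emph{partner}. The \emph{ties} of this object are $(v,z)$ and $(v,y)$.
\item For each edge $uv$ of $T$, take two bridges, each with vertex set $\{p,q\}$. They are conditioned to be long with middle in $R^*$ if $uv$ is hard, and to be short otherwise. The ties of a bridge are $(u,p)$ and $(v,q)$, together with $(w,p)$ and $(w,q)$ if it is long.
\end{enumerate}
In (a), each vertex is initially uniform on $N(v)$. In (b), each of $p,q$ takes a given value with probability $\lesssim1/(\rho d)$. So an object meets $R$ with probability $\lesssim r/\rho=\rho$, and conditioning it to avoid $R$ at most doubles probabilities. Similarly, the hypothesis of Lemma \ref{select} holds.

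\begin{claim}\label{tests}
The objects can be selected so that, for every vertex $x$ and edge $e$,
\begin{align}
\sum_{\text{ties }(g,p)}\Big(\frac{\one_{x\sim g}+\one_{x\sim p}}d+\theta\,\one_{x\in N(g,p)}\Big)&\lesssim\rho,\label{t1}\\
\sum_{\text{stubs }s}\PP(\text{the bridge of $s$ contains }e)&\lesssim1/d,\label{t2}\\
\sum_{\text{stubs }s}\PP(\text{the bridge of $s$ has middle }x)&\lesssim\rho.\label{t3}
\end{align}
The probabilities here refer to new, unconditioned bridges.
\end{claim}

\begin{proof}
One object contributes $O(d^{-1/2})$ to \eqref{t1} and \eqref{t3}, and $O(1/d)$ to \eqref{t2}. After rescaling, these contributions are costs for Lemma \ref{select}. It therefore suffices to prove the bounds in expectation.

The expected number of stubs on a given edge is $O(1/d)$, and $e$ lies in at most $401\beta d$ quadrangles. With \eqref{bridge}, this gives \eqref{t2}. At most $2rd\alpha$ edges inside $N(x)$ meet $R$, so the expectation in \eqref{t3} is $O(r\alpha\theta)=O(r)$.

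For \eqref{t1}, first consider a tie $(u,p)$ at a vertex $u$ of $T$. Its expected contribution is
\[
\lesssim\frac{\one_{x\sim u}}d+\frac{|N(u,x)|}{\rho d^2}+\frac{\alpha\theta\,\one_{x\sim u}}{\rho d}.
\]
By (R1), the sum over all such ties is $\lesssim r/\rho=\rho$.

Next consider the ties $(w,p)$ of long bridges on hard edges $uv$ of $T$; the ties $(w,q)$ are symmetric. The terms $\one_{x\sim p}/d$ have just been estimated. By \eqref{hard}, a vertex of $R^*$ is expected to be the middle of $\lesssim\rho\alpha\cdot\theta/\rho\lesssim1$ bridges. So the terms $\one_{x\sim w}/d$ contribute $\lesssim\rho$.

For the last term, each pair $(w,p)$ has probability $\lesssim1/(\rho\beta d)$, and we count the pairs inside $N(x)$.
\begin{itemize}
\item The boundedly many bridges with $u=x$ contribute $O(\theta)$.
\item If $u\sim x$, there are at most $\alpha$ choices of $p$, each with at most $\beta$ choices of $w$. These bridges contribute $\lesssim rd\cdot\alpha\beta\theta/(\rho\beta d)\lesssim\rho$.
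\item If $u\notin N[x]$, each $w$ allows at most $\beta$ choices of $p$. By \eqref{hard}, these bridges contribute $\lesssim\rho d\cdot\rho\alpha\cdot\beta\theta/(\rho\beta d)\lesssim\rho$.\qedhere
\end{itemize}
\end{proof}

\noindent\emph{The second selection.} Take a closed walk which traverses each edge of $T$ once in each direction. Replace the two traversals of each edge by detours along its two bridges. At one visit to each $v\in R$, insert a detour from $v$ along the partner arc of its stub and back to $v$. In the resulting closed walk, the ends of the bridges and of the partner arcs are all distinct. Every other entry $g$ lies between two of them, say $p$ and $q$, and both $(g,p)$ and $(g,q)$ are ties.

We replace each such $pgq$ by a random walk $pzyz'q$. Here $y$ is uniform on $N(g)\setminus\{p,q\}$, and $z,z'$ are uniform on $N(p,y)\setminus\{g\}$ and $N(q,y)\setminus\{g\}$. A vertex $x\ne g$ has at most $\beta$ common neighbors with $g$ unless $x\sim g$. Therefore
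\[
\PP(y=x)\lesssim\frac{\one_{x\sim g}}d,\qquad\PP(z=x)\lesssim\frac{\one_{x\sim p}}d+\theta\,\one_{x\in N(g,p)},
\]
and likewise for $z'$. Let $U$ be the sparse set consisting of $R$ and the vertices of the first selection. The set $\{z,y,z'\}$ meets $U$ with probability $\lesssim\rho+\theta(1+\rho\alpha)\lesssim\rho$, and we condition it to avoid $U$. By \eqref{t1}, Lemma \ref{select} makes these sets disjoint. After shortening the walks with $z=z'$, we obtain a directed cycle $C$ which contains all partner arcs and is disjoint from the stubs.

Let $F$ consist of $C$ and the stubs. Then (F1) and (F2) hold.

\smallskip
\noindent\emph{Verification of \textup{(F3)}.} Given $f$, call $x\in V$ \emph{split} if $f(x^+)=0$ and $f(x^-)=1$. For split $x$, each of the $d\alpha$ arcs $(y,y')$ inside $N(x)$ is forward unless $y^+x^-$ or $x^+y'^-$ is cut. Writing $n_{\rm f}(x)$ for the number of forward arcs inside $N(x)$, we get
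\[
1\le\frac{\varphi(x^+)+\varphi(x^-)}d+\frac{n_{\rm f}(x)}{d\alpha}.
\]
Note that $\sum_xn_{\rm f}(x)=\alpha n_{\rm f}$. Thus $C$ has at most $(\Phi+n_{\rm f})/d$ split vertices, which bounds its contribution to (F3). Also, $G$ has at most $3(n_{\rm f}+n_{\rm b})/d$ split vertices in all.

Now let $(x,y)$ be a backward stub, and take its bridge, with $p\in N(x)$ and $q\in N(y)$. The probability that $x^+p^-$ or $q^+y^-$ is cut is at most $2(\varphi(x^+)+\varphi(y^-))/d$. Otherwise $f(p^-)=0$ and $f(q^+)=1$. If the bridge is short, then $(q,p)$ is forward. If it is long, then $(w,p)$ or $(q,w)$ is forward, or $w$ is split. Sum the probabilities of these alternatives over the backward stubs. By \eqref{t2} and \eqref{t3}, the number of backward stubs is
\[
\lesssim\frac{\Phi+n_{\rm f}+\rho(n_{\rm f}+n_{\rm b})}d.
\]
So $F$ is a frame, and $G$ is Hamiltonian by Proposition \ref{frame}.

\medskip
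\noindent\textbf{Case 3.} $\alpha^2>400\beta d$.

We use the Euler tour argument familiar from line graphs. Put $s=\lceil2d/\alpha\rceil$, so that $s\beta\le3\alpha/400$. Theorem \ref{Metsch} applies, and every line has between $0.99\alpha$ and $\alpha+2$ vertices. Since a line is a maximal clique, a vertex outside it has at most $\beta$ neighbors on it.

Color the lines red and blue, using both colors, and let $S$ be the set of vertices on lines of both colors. We claim that $|S|\ge2s$. Suppose not. By connectivity there is a vertex $z\in S$, lying on a red line $L$ and a blue line $L'$. Any $y\in L\setminus S$ and $y'\in L'\setminus S$ are non-adjacent, so they have a common neighbor $z'\ne z$, and $z'\in S$. Each $z'\ne z$ lies outside $L$ or $L'$, and so serves at most $\beta(\alpha+2)$ pairs. It follows that
\[
(0.98\alpha)^2\le2s\beta(\alpha+2)\le\tfrac3{200}\alpha(\alpha+2),
\]
which is impossible.

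Consider the hypergraph on the set of lines in which each vertex of $G$ gives the hyperedge of lines through it. By the claim, Theorem \ref{FKK} yields two edge-disjoint spanning trees on the lines, whose edges are labeled by distinct vertices of $G$. Add to the first tree a subset of the second which makes all degrees even. An Euler tour of the result is a cyclic sequence $L_1,p_1,L_2,p_2,\dots,L_k,p_k$ in which every line occurs, the $p_i$ are distinct, and $p_{i-1},p_i\in L_i$. Assign each remaining vertex of $G$ to one index $i$ such that it lies on $L_i$, and insert it between $p_{i-1}$ and $p_i$. Since the lines are cliques, this gives a Hamilton cycle.
\end{proof}

\end{document}
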